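# Elastic collapse of disordered square networks: a proof, and an isostatic network that does not collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that random displacements of the sites drive the elastic moduli of an isostatic network to zero as its size grows. We prove this for the square network. The result holds for every strain and every nonzero disorder strength, with periodic or fully clamped boundaries. The asymptotic moduli also tend to zero with the density of added springs. The proof shows that a nonzero modulus would prevent the surroundings of a finite region from resonating with it, and then constructs a resonance out of arbitrarily small displacements. We also show that collapse is not universal, as had been proposed. A twisted kagome network stays isostatic and keeps finite shear moduli when its sites are displaced in any way by up to a quarter of a spring length.

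---

The elastic moduli of a well-connected solid change little when its atoms are slightly displaced at random. In spring networks this robustness comes from a Korn inequality, which bounds displacement gradients by the elastic energy and is the usual starting point of homogenization theory [1,2]. The triangular lattice satisfies such an inequality, and small changes in the spring directions cannot destroy it.

Isostatic networks have only as many springs as Maxwell's count requires [3,4], two per site in the plane, and need not have this protection. Moukarzel [5] found numerically that their moduli vanish with the linear size $L$ when the geometry is disordered. His main example was the positionally disordered square network. He proposed that this *elastic collapse* occurs whatever the local structure and boundary conditions, provided the disorder is uncorrelated. Later simulations and scaling arguments gave the square network a bulk modulus of order $L^{-2}$ with periodic boundaries and $L^{-1}$ with fixed ones [6]. Collapse was also seen in Penrose networks [7].

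Exact averages are available when the spring directions are independent and isotropic [8], but such directions do not in general come from any placement of the sites. To our knowledge, collapse of the square network has not been proved. Counting self-stresses does not suffice, because a single one can carry a finite modulus.

In this work both the square network and the claim of universality are treated rigorously. Place site $i\in\mathbb Z^2$ at $x_i=i+\xi_i$. The $\xi_i$ are independent, with a common density $\rho$ that is even, has a finite second moment, and is bounded below by a positive constant on some square $U=(-\delta,\delta)^2$. We take $\delta<1/10$. This includes the uniform law on a disk of any radius, as in [5], and every centered Gaussian density.

Lattice neighbors are joined by relaxed unit springs. For a spring $e=ij$, a displacement field $u$ and a strain $\eta$, write
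$$r_e=x_j-x_i,\qquad (Ru)_e=\frac{r_e\cdot(u_j-u_i)}{|r_e|},\qquad a_e=\frac{r_e\cdot\eta r_e}{|r_e|}.$$
The modulus for the strain $\eta$ is proportional to $\mathcal E_L/L^2$, where
$$\mathcal E_L=\min_u\|a+Ru\|^2. \tag{1}$$
For clamped boundaries, the sum runs over the springs touching $[1,L]^2$, and $u=0$ outside that box. For periodic boundaries, the box is closed into a torus. Averages are written $\langle\cdot\rangle$.

**Theorem 1.** *For every strain and both boundary conditions, $\mathcal E_L/L^2\to0$ almost surely and in mean. If each diagonal spring is added independently with probability $p$, then $\limsup_L\langle\mathcal E_L\rangle/L^2\to0$ as $p\to0$.*

Our second network has the kagome graph, in which each lattice line alternates between sides of two families of triangles, A and B. Let $d_1,d_2,d_3$ be unit vectors with zero sum, and let $J$ be the rotation by $90^\circ$. Along lines of direction $j$, give the A sides the vector $d_j$ and the B sides the vector $Jd_j$. This is a twisted kagome lattice [9], at its self-dual angle [10]. A torus of $L\times L$ cells has $3L^2$ sites and $6L^2$ springs.

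**Theorem 2.** *Displace each site of this torus arbitrarily by at most $1/4$, adjusting the repose lengths. The only zero modes are translations, so the network is isostatic in the sense of [5], with exactly two redundancies. For every traceless strain, $\mathcal E_L\ge c|\eta|^2L^2$, where $c>0$ is an absolute constant.*

We first reduce Theorem 1 to a statement about the infinite network, by the standard projection argument [1]. Translation-covariant functions of the disorder that assign a square-integrable number to each spring form a Hilbert space. The squared norm $\|\cdot\|_*^2$ is the mean sum of squares over one horizontal and one vertical spring. Call a translation-covariant field $u$ *local* if $u_0$ is bounded and depends on finitely many $\xi_i$. Define
$$C=\inf_{u\ \mathrm{local}}\|a+Ru\|_*^2 .$$

A local field, set to zero near the boundary, is a trial field in (1). The ergodic theorem then gives $\limsup\mathcal E_L/L^2\le C$, almost surely and for the mean. For a fixed local field, the diagonals add only $O(p)$ to the mean energy per site. It therefore suffices to prove that $C=0$.

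Let $t$ be the component of $a$ orthogonal to all $Ru$ with $u$ local. It is a stationary field of tensions, in equilibrium at every site, and
$$C=\|t\|_*^2=(a,t)_* .$$
Since $\rho$ is even, $t$ is also covariant under the inversion $\xi_i\mapsto-\xi_{-i}$. **We assume that $t\neq0$ and derive a contradiction.**

Almost surely no three sites are collinear. Equilibrium at a site then determines the tensions of one horizontal and one vertical spring from those of the other two. In a rectangle, the tensions entering through two adjacent sides can thus be chosen freely, and they determine all the others. We call this *propagation*. In particular, the equilibrium equations are independent.

Let $\Lambda$ be an $m\times n$ rectangle of sites, $E_\Lambda$ the springs touching it, and $\partial\Lambda$ its $2(m+n)$ outer neighbors. Tensions on $E_\Lambda$ that are in equilibrium in $\Lambda$ exert forces on $\partial\Lambda$, which we call their *load*. These loads form a space $S_\Lambda$ of dimension $m+n$. It lies in the space $\mathcal B_\Lambda$ of all forces on $\partial\Lambda$ with zero sum and zero torque, which has dimension $4(m+n)-3$.

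Let $f_\Lambda$ be the load of $t$. Fix the disorder outside $\Lambda$, and let $A_\Lambda$ be the smallest affine space containing $f_\Lambda$ for almost every filling $\xi_\Lambda$. Let $K_\Lambda\subset\mathcal B_\Lambda$ be its space of directions, that is, the range of the conditional covariance of $f_\Lambda$. It consists of changes of load that the surroundings absorb.

The first step bounds $K_\Lambda$ by clamping a few random sites. This device is adapted from the pinning lemma of inference and random matrix theory [11].

**Lemma 1.** *Almost surely, $\dim K_\Lambda\le3(m+n)-3$.*

*Proof.* In the clamped box of side $L$, also impose $u=0$ on each translate of $\Lambda\cup\partial\Lambda$ inside the box, independently with probability $q\le1/L$. Let $P$ be the orthogonal projection onto the tensions in equilibrium at all free sites. The minimizing tensions are $t^L=Pa$, and their energy is $\mathcal E=\|t^L\|^2$. The rank of $P$ is $2L$ plus twice the number of clamped sites, so $\langle\operatorname{tr}P\rangle=O(L)$.

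The restriction of $t$ lies in the range of $P$. Hence
$$\langle\|t^L-t\|^2\rangle=\langle\mathcal E\rangle-L(L+1)C=o(L^2), \tag{2}$$
uniformly in $q\le1/L$. The last equality follows from local trial fields set to zero on the clamped sites.

By (2) and the mean value theorem, there is a $q\le1/L$ with $d\langle\mathcal E\rangle/dq=o(L^3)$. This derivative is at least $\sum_z\langle\mathcal E^z-\mathcal E\rangle$, where $\mathcal E^z\ge\mathcal E$ is the energy with translate $z$ also clamped. By Markov's inequality over the translates, one of them, which we move back to $\Lambda$, satisfies
$$\sum_{e\in E_\Lambda}\langle(t^L_e-t_e)^2\rangle=o(1),\qquad \sum_{e\in E_\Lambda}\langle P_{ee}\rangle=O(1/L),\qquad \langle\mathcal E^z-\mathcal E\rangle=o(L). \tag{3}$$

The tensions $t^z$ with this extra clamp obey $\|t^z-t^L\|^2=\mathcal E^z-\mathcal E$, because the two projections are nested. Outside $E_\Lambda$ they do not depend on $\xi_\Lambda$. So for two independent fillings of $\Lambda$, the difference of the fields $t^L$ has mean squared norm $o(L)$ outside $E_\Lambda$.

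Suppose that $\dim K_\Lambda\ge D=3(m+n)-2$ with positive probability. Take independent fillings $\xi^0,\dots,\xi^D$, with the same exterior and the same clamps. With positive probability the $D$ vectors $f_\Lambda(\xi^j)-f_\Lambda(\xi^0)$ are linearly independent. By (3) there is then a $c>0$ such that, for all large $L$, the following holds with probability at least $c$: no site of $\Lambda$ is clamped, and the corresponding load differences of $t^L$ have least singular value at least $c$.

Since $D+\dim S_\Lambda>\dim\mathcal B_\Lambda$, some combination of these differences, with a unit coefficient vector, lies in $S_\Lambda(\xi^0)$. Outside $E_\Lambda$, let $k$ be the same combination of the fields $t^L(\xi^j)-t^L(\xi^0)$. On $E_\Lambda$, let $k$ be the tensions that produce this load in the geometry $\xi^0$. Then $k$ lies in the range of $P(\xi^0)$, so
$$\sum_{e\in E_\Lambda}P_{ee}\ge\frac{\|k\|^2_{E_\Lambda}}{\|k\|^2}\ge\frac{c^2}{c^2+o(L)}$$
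with probability at least $c/2$. This contradicts (3). ∎

It is convenient to use the stress coefficients $\omega_e=t_e/|r_e|$. For a site at $x$, let $y_1,\dots,y_4$ be its left, lower, right and upper neighbors, and put $r_j=y_j-x$. Equilibrium reads $\sum_j\omega_jr_j=0$.

**Lemma 2.** *Almost surely, at every site, $\omega_1,\dots,\omega_4$ and their sum are all nonzero.*

*Proof.* Almost surely the site coordinates are algebraically independent over $\mathbb Q$. Consider $[1,L]^2$ together with its outer neighbors, $N$ sites in all. Let $\mathbb F_s$ be the field generated by the $2L$ coefficients entering from the left and the bottom, and by the coordinates of the sites with $i_1+i_2\le s$. By propagation, $\omega_1,\omega_2\in\mathbb F_s$ at a site of level $i_1+i_2=s$.

If that site is stressed, then $F=\omega_1r_1+\omega_2r_2\ne0$. The conditions $\omega_3=0$, $\omega_4=0$ and $\sum_j\omega_j=0$ read, respectively,
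$$F\wedge r_4=0,\qquad F\wedge r_3=0,\qquad (\omega_1+\omega_2)\,r_3\wedge r_4+F\wedge(r_3-r_4)=0 .$$
Each is a nontrivial polynomial relation over $\mathbb F_s$ for the pair $(y_3,y_4)$, which has level $s+1$.

Suppose that $N'$ stressed sites obey one of these conditions. We can select at least half of them with disjoint pairs. The last field then has transcendence degree at most $2L+2N-N'/2$. That degree is at least $2N$, so $N'\le4L$. Propagation from the opposite corner gives the same bound for stressed sites with $\omega_1=0$ or $\omega_2=0$.

All these sites have zero density, so by stationarity there are none. The neighbors of a stressed site are therefore stressed. Since $t\ne0$, ergodicity shows that every site is stressed. ∎

Next take $\Lambda=\{i\}$ and vary only $x=x_i$. Let $\omega^0$ be the affine dependence of the four neighbors, so that $\sum\omega^0_j=0$ and $\sum\omega^0_jy_j=0$. All its entries are nonzero. Let $\omega^1(x)$ consist of the barycentric coordinates of $x$ with respect to $y_1,y_2,y_3$, with $\omega^1_4=0$.

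These two vectors are a basis of the equilibrium coefficients. Their loads $f^0(x)$ and $f^1(x)$ span $S_i(x)$, and are polynomials of degrees one and two. At $x=y_j$ the coordinate vector $\mathbf e_j$ is in equilibrium and has zero load, so $f^0$ and $f^1$ are dependent there.

**Lemma 3.** *Almost surely $K_i\oplus S_i=\mathcal B_i$. Let $Z_i(x)$ be the determinant of $f^0(x),f^1(x)$ in the plane $\mathcal B_i/K_i$. It has degree at most three and vanishes at the four neighbors. Any irreducible factor of $Z_i$ that changes sign in $i+U$ is the equation of a line through two neighbors.*

*Proof.* For $x$ between $y_j$ and $y_k$, the space $S_i(x)$ contains a pair of opposite forces along $y_jy_k$. These six pairs span $\mathcal B_i$. A functional $u$ on $\mathcal B_i$ is thus determined by the polynomials $\alpha=u(f^0)$ and $\beta=u(f^1)$.

By Lemma 2, for almost every $x$ we can write $\omega=\sigma(\omega^1-\gamma\omega^0)$ with $\sigma(x)\ne0$. By Lemma 1, the span of $A_i$ has dimension at most four, while $\dim\mathcal B_i=5$. So some $u\ne0$ annihilates $A_i$. For every such $u$ we have $\beta=\gamma\alpha$, whence $\alpha\not\equiv0$ and $\gamma=\beta/\alpha$. We claim that $u$ is unique up to scale.

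If $\gamma$ is not affine, then $\alpha$ and $\beta$ are coprime. Hence $\alpha$ is the reduced denominator of $\gamma$, and the claim follows.

If $\gamma$ is affine, so is $\hat\omega=\omega^1-\gamma\omega^0$. Whenever $\alpha(y_j)\ne0$, only one equilibrium vector at $x=y_j$ has sum one and a load annihilated by $u$, so $\hat\omega(y_j)=\mathbf e_j$. If this equality held for three indices, the remaining component of $\hat\omega$ would vanish identically, against Lemma 2. It therefore fails for two indices, which do not depend on $u$. Then $\alpha$ is the equation of the line through those two neighbors, and the claim follows again.

The span of $A_i$ thus has dimension four, so $\dim K_i=3$ and $0\notin A_i$. Choose a functional $\ell$ equal to one on $A_i$. Up to normalization, $Z_i=\alpha\,\ell(f^1)-\beta\,\ell(f^0)$. The condition $\ell(f_i)=1$ gives $Z_i\not\equiv0$ and
$$\omega=\frac{\alpha\,\omega^1-\beta\,\omega^0}{Z_i}. \tag{4}$$

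Since $t$ is square integrable and $\rho$ is bounded below on $U$, both $\alpha/Z_i$ and $\beta/Z_i$ are locally square integrable in $i+U$, away from the $y_j$. An irreducible factor of $Z_i$ that changes sign there vanishes along an arc. It must divide both $\alpha$ and $\beta$, since a pole along an arc is not square integrable. This can happen only when $\gamma$ is affine, and the factor is then $\alpha$. ∎

**Lemma 4.** *For every rectangle, almost surely $K_\Lambda\oplus S_\Lambda=\mathcal B_\Lambda$.*

*Proof.* Let $u$ be a displacement of $\partial\Lambda$ that does no work against $K_\Lambda+S_\Lambda$. Since it annihilates $S_\Lambda$, it extends to $\Lambda$ without stretching any spring of $E_\Lambda$.

Resample one site $i\in\Lambda$, obtaining $\xi'$. The springs not touching $i$ keep their directions, so their new tensions do no work against $u$. Therefore
$$u\cdot f_i(\xi')=u\cdot f_\Lambda(\xi')=0,$$
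because $f_\Lambda(\xi')\in f_\Lambda(\xi)+K_\Lambda$. So $u$ annihilates $K_i$. It also annihilates $S_i$, as it stretches no spring.

By Lemma 3, $u$ is a rigid motion on the neighbors of $i$, and hence on its whole star. Adjacent stars share two sites, so $u$ is a single rigid motion. Thus $K_\Lambda+S_\Lambda=\mathcal B_\Lambda$, and Lemma 1 makes the sum direct. ∎

Fix the exterior of $\Lambda$, and choose $m+n$ functionals on loads whose common kernel in $\mathcal B_\Lambda$ is $K_\Lambda$. Together with the $2mn$ equilibrium equations, they give a square linear system for the coefficients on $E_\Lambda$. Its determinant $Z(\xi_\Lambda)$ is a polynomial, similar to the pure condition of rigidity theory [12]. It vanishes exactly when some nonzero equilibrium stress has its load in $K_\Lambda$. We call this a *resonance*. By Lemma 4, $Z\not\equiv0$.

**Lemma 5.** *In each $x_i$, the polynomial $Z$ has degree at most three and vanishes at the four neighbors. Suppose that these neighbors lie in $\Lambda$ and have displacements in $U$, and that all other displacements in $\Lambda$ lie in the support of $\rho$. Then $Z$ does not take both signs as $\xi_i$ ranges over $U$.*

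*Proof.* By continuity, it is enough to treat almost every position of the other sites. For the four springs at $i$, use the basis $\omega^0,\omega^1,\mathbf e_1-\mathbf e_3,\mathbf e_2-\mathbf e_3$, whose determinant does not depend on $x_i$. In the two equilibrium rows of $i$, the only nonzero entries are then the constant vectors $y_1-y_3$ and $y_2-y_3$.

Expanding along these rows gives $Z=\Phi(f^0,f^1)$, where $\Phi$ is an alternating form on $\mathcal B_i$ independent of $x_i$. Subtracting the equations obeyed by $t$ at two values of $x_i$ shows that the column of any element of $K_i$ is a combination of the columns of the other springs. So $\Phi$ descends to $\mathcal B_i/K_i$, and $Z$ is a nonzero constant times $Z_i$.

By Lemma 3, only lines through two neighbors remain to be excluded. Since $\delta<1/10$, only the lines through opposite neighbors can meet $i+U$.

Consider the event that $Z_i$ vanishes on the line $y_1y_3$. Given the exterior of any large rectangle, this is an algebraic condition on the filling, so it has conditional probability zero or one. By Kolmogorov's zero–one law and stationarity, it holds almost surely at all sites or at none.

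In the first case, the determinant of a large rectangle would vanish whenever $i$ belongs to three consecutive collinear sites of its row. Then $Z_i$ would be the product of three lines, each through two other sites of that row. None of them passes through $y_4$, where $Z_i$ vanishes. This is a contradiction. The line $y_2y_4$ is excluded in the same way. ∎

Lemma 5 gives a *sliding rule*. Under its hypotheses, let $i$ lie on the line through two opposite neighbors. On that line $Z$ has roots at both neighbors, and its remaining factor is affine. This factor cannot change sign in $i+U$, so it vanishes everywhere or nowhere there. Hence sliding $i$ along the line, within $i+U$, preserves $Z\ne0$.

We also need to know that tensions feel the disorder on both sides.

**Lemma 6.** *The tension of a horizontal spring is not a function of the disorder in a half-plane $\{i_1\le w\}$ or $\{i_1\ge w\}$. The same holds for vertical springs, with $i_2$ in place of $i_1$.*

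*Proof.* Otherwise, by inversion symmetry and independence, it would depend only on the sites in a vertical strip of some fixed width around it. Take $\Lambda=\{0\}\times[1,n]$. Resampling $\Lambda$ then changes no horizontal tension outside a strip of fixed width.

By propagation from the sides of this strip and from below, $O(1)$ numbers determine linearly the changes in the horizontal tensions that reach columns $\pm1$ from outside, in rows $1,\dots,n$. The change of load is determined by these, by the $2(n+1)$ vertical springs in columns $\pm1$, and by the forces on the two remaining sites of $\partial\Lambda$. Thus $\dim K_\Lambda\le2n+O(1)$. But Lemma 4 gives $\dim K_\Lambda=3n$. ∎

*Proof of Theorem 1.* We construct a resonance at a configuration where $Z\neq0$. Take three nested squares: the core $[1,2n]^2$, the square $\Lambda=[-1,2n+2]^2$, and $Q=[-2,2n+3]^2$. From now on $Z$ is the determinant for $Q$. The disorder outside $\Lambda$ is typical and fixed, and we choose the positions inside $\Lambda$.

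*(i) Straightening.* Set the vertical displacements in $\Lambda$ to zero one at a time, from left to right in each row. We claim that $Z$ remains a nonzero polynomial in the remaining coordinates of $Q$.

Suppose that this first fails at site $i$, and give the other free coordinates small generic values. As a function of $x_i$, $Z$ is then nonzero, vanishes on the horizontal lattice line, and does not change sign in $i+U$. It is therefore the square of the equation of that line times an affine function. The affine function must vanish at $y_2,y_3,y_4$, which lie off the line and are not collinear. This is impossible, and the claim follows.

So for almost every disorder outside $\Lambda$, there are arbitrarily small, purely horizontal displacements in $\Lambda$ with $Z\ne0$. By the sliding rule, we can then return all sites of $[0,2n+1]^2$ to their lattice positions, keeping $Z\ne0$.

*(ii) Loads in $K_Q$.* The springs joining $Q$ to $\partial Q$ have fixed directions, so we identify their tensions with loads. Mark four half-sides, each with $n$ of these springs facing the core:

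- $H_1$, the left half of the bottom;
- $H_2$, the lower half of the right side;
- $H_3$, the right half of the top;
- $H_4$, the upper half of the left side.

Fix one of them, $H$. Finite products of bounded, mean-zero functions of distinct sites, together with the constants, span a dense subspace of $L^2$. By Lemma 6, for $e\in H$ there is such a product $g_e$ with $|g_e|\le1$ and $\langle t_eg_e\rangle>0$ that involves a site of $\Lambda$. We take the $g_e$ to be translates of one function, independent of $n$, and set $g_e=0$ for the $O(1)$ springs nearest the corner.

Under the average $\langle\cdot\rangle_\Lambda$ over $\xi_\Lambda$, the $g_e$ have mean zero. They are also orthogonal, because they involve different subsets of $\Lambda$. Define
$$M_{e'e}=\langle t_{e'}g_e\rangle_\Lambda ,$$
where $e\in H$ and $e'$ is any spring joining $Q$ to $\partial Q$. Every column of $M$ lies in $K_Q$.

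Bessel's inequality gives $\sum_eM_{e'e}^2\le\langle t_{e'}^2\rangle_\Lambda$. The ergodic theorem along the side shows that $n^{-1}\sum_eM_{ee}$ converges in $L^1$ to a positive constant. There are thus constants $c_1,c_2>0$ such that, for large $n$ and with probability at least $3/4$,
$$\sum_{e',e}M_{e'e}^2\le c_1n,\qquad \sum_eM_{ee}\ge c_2n \tag{5}$$
for all four half-sides.

*(iii) Crossing the frame.* We now carry a vector $k$ of boundary tensions through the three layers surrounding the core, in the geometry of step (i). Require $k=0$ on the 24 springs attached to the $3\times3$ corners, and leave the corners unstressed. Cut the rest of the frame into $3\times b$ patches, where $b$ is a large constant and $n$ is a multiple of $b$.

In a patch on the left side, put zero tension on the three springs entering from below, and propagate. Require that the three tensions leaving at the top vanish. Require also that the tensions $h_\nu$ entering the core, indexed by row, satisfy $\sum h_\nu=\sum\nu h_\nu=0$. These are five linear conditions on $k$. The last two make $h$ the second difference of a sequence that vanishes outside the patch and on its first and last rows. Treat the other sides in the same way.

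Propagation in the opposite direction recovers $k$ on the patch from $h$. Both maps have norms bounded in terms of $b$ and $\kappa$, provided that horizontal and vertical springs meet throughout the patch at angles with $|\sin|>\kappa$. On patches where this fails, require $k=0$.

Choose $\kappa=\kappa(b)>0$ so small that, with probability at least $3/4$, the failing patches contain at most $n/b$ boundary springs when $\xi_\Lambda=0$. This is possible by Markov's inequality. It remains true if the displacements in step (i) are small enough. In all, we have imposed at most $N_c=41n/b+24$ conditions. With probability at least $1/2$, this count and (5) hold together.

Let $\Pi$ project $\mathbb R^H$ orthogonally onto the vectors $s$ for which $Ms$ meets the conditions. By (5) and the Cauchy–Schwarz inequality,
$$\sum_{e\in H}(M\Pi)_{ee}\ge c_2n-\sqrt{c_1nN_c}\ge c_2n/2,$$
if first $b$ and then $n$ are large. Take $k=M\Pi s$, where $s$ has independent random signs. The mean of $\sum_{e\in H}|k_e|$ is at least that of $\sum_{e\in H}s_ek_e$, hence at least $c_2n/2$. The mean of $\|k\|$ is at most $\sqrt{c_1n}$. So some admissible unit vector $k\in K_Q$ has $\sum_{H}|k_e|\ge c_3\sqrt n$.

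Add the four vectors so obtained, with independent coefficients uniform in $[-1,1]$. By the triangle inequality, the sum over a given half-side falls below $c_3\sqrt n/5$ with probability at most $1/5$. Hence there is an admissible $k\in K_Q$ with $\|k\|\le4$ for which all four sums are at least $c_3\sqrt n/5$.

This $k$ delivers tensions $h^-_\nu,h^+_\nu$ to the left and right of the core, and $v^-_\mu,v^+_\mu$ to its bottom and top. With $\Delta$ the second difference,
$$h^+-h^-=\Delta\phi,\qquad v^+-v^-=\Delta\psi .$$
The sequences $\phi,\psi$ are bounded independently of $n$, and vanish at $1,n,n+1,2n$ and outside $[1,2n]$. The sums $T_1,\dots,T_4$ of the absolute delivered tensions on the four marked half-sides are at least $c_4\sqrt n$.

*(iv) The resonance.* Displace the site $(\mu,\nu)$ of the core according to its quadrant:
$$\xi_{\mu\nu}=\begin{cases}(-\phi_\nu\operatorname{sgn}v^-_\mu/T_1,\ 0)&\text{lower left},\\ (0,\ -\psi_\mu\operatorname{sgn}h^+_\nu/T_2)&\text{lower right},\\ (-\phi_\nu\operatorname{sgn}v^+_\mu/T_3,\ 0)&\text{upper right},\\ (0,\ -\psi_\mu\operatorname{sgn}h^-_\nu/T_4)&\text{upper left}.\end{cases} \tag{6}$$
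These displacements are $O(n^{-1/2})$, so they lie in $U$ for large $n$. Because $\phi$ and $\psi$ vanish at the ends of each half, every spring leaving a quadrant keeps its lattice direction. For the same reason, every site moves along the line through two opposite neighbors. The sliding rule gives $Z\ne0$ at (6).

In the lower left quadrant the rows are straight. Give the tension in column $\mu$ the constant vertical component $v^-_\mu$. This column exerts a horizontal force $-|v^-_\mu|\,\Delta\phi_\nu/T_1$ on site $(\mu,\nu)$. Balancing these forces raises the tension in row $\nu$ by exactly $\Delta\phi_\nu$ across the quadrant, from $h^-_\nu$ to $h^+_\nu$.

The other quadrants work in the same way. In the lower right, the rows carry $h^+$ and the columns change from $v^-$ to $v^+$. In the upper right, the columns carry $v^+$ and the rows change from $h^-$ to $h^+$. In the upper left, the rows carry $h^-$ and the columns change from $v^-$ to $v^+$.

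These tensions agree between the quadrants and with those in the frame. They form a nonzero equilibrium stress in $Q$ whose load is $k\in K_Q$. So $Z=0$ at (6), a contradiction. Hence $t=0$ and $C=0$. ∎

We now turn to the twisted kagome network. Its ordered form is known to resist shear [9]. The point is that it obeys a Korn inequality strong enough to survive disorder.

*Proof of Theorem 2.* Let $w_i=u_i+\eta x_i$, with $u$ periodic and $\eta$ symmetric and traceless. On each triangle, let $F$ be the gradient of the affine interpolation of $w$ over the *undisplaced* triangle. Write $F=\theta J+S$ with $S$ symmetric, and use the norm $|F|^2=\frac12\operatorname{tr}F^TF=\theta^2+|S|^2$. Let $\|F\|^2$ be its sum over all triangles.

The increments of $w$ add to zero around each hexagon. Label the faces by their centers in the untwisted lattice. The A and B triangles bordering a hexagon along direction $j$ then lie at opposite offsets $\pm z_j$. In Fourier space the closure condition is
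$$\hat F_A\,g=\hat F_B\,J\bar g,\qquad g=\sum_je^{\mathrm iq\cdot z_j}d_j .$$
The vector $g$ vanishes only if the three phases agree, that is, only at $q=0$ modulo the reciprocal lattice. Rearranging,
$$\hat\theta_AJg+\hat\theta_B\bar g=\hat S_BJ\bar g-\hat S_Ag .$$
The vectors $Jg$ and $\bar g$ are orthogonal in $\mathbb C^2$, and $|Sg|\le\sqrt2\,|S||g|$. Therefore, for $q\neq0$,
$$|\hat\theta_A|^2+|\hat\theta_B|^2\le4\big(|\hat S_A|^2+|\hat S_B|^2\big). \tag{7}$$

For $q=0$, summing increments along the lattice lines shows that the spatial means obey
$$F_A^{\rm av}+F_B^{\rm av}J=\eta(1+J). \tag{8}$$
Take the trace of (8), and of (8) multiplied by $J$. This gives $2\theta_B^{\rm av}=\operatorname{tr}S_A^{\rm av}$ and $2\theta_A^{\rm av}=-\operatorname{tr}S_B^{\rm av}$, so (7) holds at $q=0$ too. By Parseval's identity,
$$\|F\|\le\sqrt5\,\|S\|. \tag{9}$$

Up to translation, each displaced triangle is the image of the original under a matrix $1+G$. If $\xi_1,\xi_2,\xi_3$ are the displacements of its vertices, then
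$$|G|^2=\sum_j|\xi_j-\xi^{\rm av}|^2\le3/16 .$$
The operator norm of $G$ is at most $\sqrt6/4<1$, so the triangles are uniformly nondegenerate.

Write the gradient of $w$ over the displaced triangle as $\vartheta J+\Sigma$, with $\Sigma$ symmetric. Then $|\Sigma|^2$ is at most a constant times the energy of the three springs, and
$$F=F^0+F^1,\qquad F^0=\vartheta(J+JG),\qquad F^1=\Sigma(1+G).$$
The angle between $J+JG$ and $J$ has sine at most $|G|$. So the symmetric part of $F^0$ has norm at most $(\sqrt3/4)|F^0|$. With (9), this gives
$$\Big(\frac1{\sqrt5}-\frac{\sqrt3}4\Big)\|F\|\le2\|F^1\|\le4\|\Sigma\| .$$
The bracket is positive, so the energy is at least $c\|F\|^2$.

By (8), $\|F\|^2\ge|\eta|^2L^2$, which proves the bound. For $\eta=0$, zero energy forces $F=0$, so $u$ is a translation. Since there are as many springs as degrees of freedom, exactly two are redundant. ∎

We have thus established the collapse of all moduli of the disordered square network, for arbitrarily weak disorder and even with clamped boundaries. The proof gives no rate, so the exponents reported in [5,6] remain unproved. It also leaves the cubic lattice open. Theorem 2 shows that isostaticity and independent disorder do not by themselves cause collapse. The further property of the square network used here is that its nearly straight lines can be brought into resonance by displacements as small as one likes.

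Finally, Theorem 1 also applies when forces are imposed instead of strains. Let $\tau$ be any tensions in equilibrium inside $[1,L]^2$, with mean stress tensor $\bar\sigma=L^{-2}\sum_e\tau_e\,r_e\otimes r_e/|r_e|$. Then $L^2\,\eta:\bar\sigma=\tau\cdot(a+Ru)$ for every clamped $u$, so
$$\frac{\|\tau\|^2}{L^2}\ge\frac{(\eta:\bar\sigma)^2}{\mathcal E_L/L^2}.$$
However the boundary forces are adapted to the disorder, the mean square tension needed to carry a fixed nonzero stress diverges with size.

**References**

[1] V. V. Jikov, S. M. Kozlov and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals* (Springer, 1994).

[2] S. Neukamm and M. Varga, *Stochastic unfolding and homogenization of spring network models*, arXiv:1707.09500.

[3] J. C. Maxwell, Philos. Mag. **27** (1864) 294.

[4] T. C. Lubensky, C. L. Kane, X. Mao, A. Souslov and K. Sun, Rep. Prog. Phys. **78** (2015) 073901.

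[5] C. F. Moukarzel, *Elastic collapse in disordered isostatic networks*, EPL **97** (2012) 36008.

[6] C. F. Moukarzel, *Elastic anomalies in disordered square networks*, J. Stat. Mech. (2015) P04008.

[7] C. F. Moukarzel and G. G. Naumis, Phys. Rev. Lett. **115** (2015) 209801; O. Stenull and T. C. Lubensky, *ibid.* 209802.

[8] *The mathematics of jamming: A tutorial*, arXiv:2612.50994.

[9] K. Sun, A. Souslov, X. Mao and T. C. Lubensky, Proc. Natl. Acad. Sci. USA **109** (2012) 12369.

[10] M. Fruchart, Y. Zhou and V. Vitelli, Nature **577** (2020) 636.

[11] A. Montanari, Eur. Trans. Telecommun. **19** (2008) 385; A. Coja-Oghlan, A. A. Ergür, P. Gao, S. Hetterich and M. Rolvien, *The rank of sparse random matrices*, arXiv:1906.05757.

[12] N. L. White and W. Whiteley, SIAM J. Algebraic Discrete Methods **4** (1983) 481.
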